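\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\ve}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\sgn}{\operatorname{sgn}}

\title[First singularities for the Novikov equation]{Generic $C^{7/9}$ cusp formation and the classification of first singularities for the Novikov equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kim, Koo, Kwon and Shim showed that a class of steep, nearly self-similar data for the Novikov equation develops a single $C^{7/9}$ cusp, with explicit blow-up rates. We prove that their conclusion holds on an open and dense subset of $H^s(\RR)$ for every $s>7/2$, and that the threshold $7/2$ is optimal. We also classify the first singularities of all smooth solutions. If the initial momentum vanishes to order $2k-1$ on the breaking characteristic, the solution is asymptotically self-similar and the sharp H\"older exponent is $(6k+1)/(8k+1)$. If it vanishes to infinite order, the exponent is $3/4$. Every exponent occurs together with every slope rate $(T_*-t)^{-n}$, $n\in\NN$. In particular a wave can break at height zero, and we show that such breaking admits no universal bound on the blow-up rate. For arbitrary $H^2$ data we express the pointwise H\"older exponent at a breaking point through the initial momentum, which answers a question of Liu, Luo and Yin.
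\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Cauchy problem for the Novikov equation \cite{HW,Nov},
\begin{equation}\label{Nov}
v_t-v_{xxt}+4v^2v_x=3vv_xv_{xx}+v^2v_{xxx},\qquad v(x,0)=v_0(x),\qquad x\in\RR,
\end{equation}
an integrable analogue of the Camassa--Holm equation with cubic nonlinearity. If $v_0\in H^s(\RR)$ and $s>3/2$, there is a unique maximal solution $v\in C([0,T_*);H^s)\cap C^1([0,T_*);H^{s-1})$; see \cite[Theorem~1]{HH}. We write $m=v-v_{xx}$ for the momentum and $m_0$ for its initial value. When $T_*<\infty$ the wave breaks: $v$ stays bounded while $v_x$ does not.

Kim, Koo, Kwon and Shim \cite{KKKS} described this singularity for a relatively open class of $H^5$ data. Their data have a very large negative slope, sit on a nonzero background, obey an energy bound, and are close to a rescaled self-similar profile. The solution then breaks at one point and stays bounded in $C^{7/9}$, while for $\alpha>7/9$ its $C^\alpha$ seminorm grows like $(T_*-t)^{-(9\alpha-7)/2}$. The proof is a bootstrap in modulated similarity variables. It follows the work \cite{KKY} on the Camassa--Holm equation and has since been extended to other equations in \cite{KKS}, again for prepared data.

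The exponent $7/9$ is also known from the theory of conservative weak solutions. These were constructed by Chen, Chen and Liu \cite{CCL} and are always $C^{3/4}$. Their singular set for generic data was studied by transversality in \cite{CCCS}, and local expansions were given in \cite{HLY,KR,ACHS}. In particular, Karlsen and Rybalko \cite{KR} proved that generic conservative solutions are $C^{7/9}$.

For arbitrary data, the closest work is that of Liu, Luo and Yin \cite{LLY}. For $s>5/2$ they prove that $T_*<\infty$ if and only if $m_0$ takes both signs. They also show that every breaking characteristic starts at a zero of $m_0$, and that along it $vv_x=-2n/(T_*-t)+O(1)$ for some integer $n\ge1$. This statement leaves open which $n$ occur. They ask how $m_0$ determines the sharp H\"older exponent at a breaking point \cite[Question~3]{LLY}.

Here we show that the whole scenario of \cite{KKKS} (one breaking point, nonzero height, the exponent and the rates) takes place for an open and dense set of data. We then determine the cusps that the remaining smooth data can form, and we show that each of them occurs. No smallness, steepness or closeness to a profile is assumed. The resulting hierarchy is analogous to that of the unstable shocks of the Burgers and Euler equations \cite{BI,CGM}. A difference is that here the exponent is fixed by a quantity conserved along each characteristic, so it can be read off from the data.

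\subsection{Reformulation in characteristic variables}
Applying $1-\partial_x^2$, one checks that the equation in \eqref{Nov} is equivalent to
\begin{equation}\label{nonlocal}
v_t+v^2v_x=\frac14\int_{-\infty}^xe^{y-x}(v-v_y)^3\,dy-\frac14\int_x^\infty e^{x-y}(v+v_y)^3\,dy .
\end{equation}
Let $q$ be the flow, $q_t=v(q,t)^2$ with $q(\xi,0)=\xi$, and put
\begin{equation}\label{Uab}
U=v(q,t),\qquad a=q_\xi^{1/4},\qquad b=a\,v_x(q,t).
\end{equation}
We shall see that $z=(U,a,b)$ solves
\begin{equation}\label{sys}
U_t=\tfrac14(L-R),\qquad a_t=\tfrac12Ub,\qquad b_t=Qa,
\end{equation}
where $Q=\frac12U^3-\frac14(L+R)$, $L=K_+[a(Ua-b)^3]$, $R=K_-[a(Ua+b)^3]$, and
\[
K_+g(\xi)=\int_{-\infty}^\xi e^{-\int_\eta^\xi a^4}g(\eta)\,d\eta,\qquad
K_-g(\xi)=\int_\xi^{\infty} e^{-\int_\xi^\eta a^4}g(\eta)\,d\eta .
\]
This is a form of the semilinear system of \cite{CCL}, which follows the method of Bressan and Constantin \cite{BC}. One-sided integrals as in \eqref{nonlocal} are used in \cite{CGLQ,LLY}, and the variable $b$ appears in \cite{LLY}. The solution of \eqref{sys} is analytic in time and continues past $T_*$, which is the first time at which $a$ has a zero (Proposition~\ref{corr}).

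\subsection{Self-similar profiles}
For $k\in\NN=\{1,2,\dots\}$ define a smooth odd increasing function $\Phi_k$ and an exponent $\alpha_k$ by
\[
Y_k(p)=\int_0^p(1+u^{2k})^4\,du,\qquad \Phi_k(Y_k(p))=\int_0^p(1+u^{2k})^3\,du,\qquad \alpha_k=\frac{6k+1}{8k+1}.
\]
Then
\begin{equation}\label{Phi}
\Phi_k'(Y_k(p))=\frac1{1+p^{2k}},\qquad \lim_{|y|\to\infty}|y|^{1-\alpha_k}\Phi_k'(y)=(8k+1)^{\alpha_k-1}.
\end{equation}
The exponents $\alpha_k=\frac79,\frac{13}{17},\frac{19}{25},\dots$ decrease to $\frac34$. The profiles $\overline U_\beta$ of \cite{KKKS} correspond to $k=1$, through $\overline U_\beta'(y)=-4\Phi_1'(2^{11}\sqrt\beta\,y)$.

\subsection{Breaking labels and their types}
Suppose that $T_*<\infty$. The sets of \emph{breaking labels} and \emph{breaking points} are
\[
Z=\{\xi: a(\xi,T_*)=0\},\qquad S=q(Z,T_*).
\]
The \emph{temporal order} of $\xi_*\in Z$ is the order $n\in\NN$ of the zero of $a(\xi_*,\cdot)$ at $T_*$. It is the integer found in \cite{LLY}. We say that $\xi_*$ has \emph{spatial order} $k\in\NN$ if
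\begin{equation}\label{order}
m_0(\xi)=(c+o(1))(\xi-\xi_*)^{2k-1}\quad\text{as }\xi\to\xi_*,\qquad c\neq0 .
\end{equation}
If $v_0\in H^\infty=\bigcap_sH^s(\RR)$ and $m_0$ vanishes to infinite order at $\xi_*$, we set $k=\infty$. The pair $(k,n)$ is the \emph{type} of $\xi_*$. Finally, for $s>7/2$ let
\[
\GG^s=\{v_0\in H^s(\RR):\ T_*<\infty\text{ and $Z$ consists of one label, of type }(1,1)\}.
\]

\subsection{Main results}
We denote the H\"older seminorm on $\Omega$ by $[\,\cdot\,]_{C^\alpha(\Omega)}$. The notation $A\sim B$ means that $A/B$ lies between two positive constants for $t$ near $T_*$.

\begin{theorem}[Generic cusp formation]\label{generic}
For every $s>7/2$, the set $\GG^s$ is open and dense in $H^s(\RR)$. If $v_0\in\GG^s$, then $S=\{x_*\}$ and $v(x_*,T_*)\ne0$, and
\[
\sup_{t<T_*}[v(\cdot,t)]_{C^{7/9}(\RR)}<\infty .
\]
Moreover, for every open $\Omega\subset\RR$ and every $\alpha\in(\frac79,1]$,
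\[
[v(\cdot,t)]_{C^\alpha(\Omega)}\sim(T_*-t)^{-\frac{9\alpha-7}2}\quad\text{if }x_*\in\Omega,\qquad
\sup_{t<T_*}[v(\cdot,t)]_{C^\alpha(\Omega)}<\infty\quad\text{if }x_*\notin\overline\Omega .
\]
For $2\le s\le7/2$, on the other hand, the $H^\infty$ data having a breaking label of type $(\infty,1)$ are dense in $H^s(\RR)$. For these data the $C^{7/9}$ bound fails.
\end{theorem}

The second theorem applies to every breaking solution.

\begin{theorem}[Classification]\label{class}
Let $v_0\in H^s(\RR)$ with $s>7/2$ and $T_*<\infty$. Let $\xi_*\in Z$ have temporal order $n$, and put $x_*=q(\xi_*,T_*)$ and $\tau=T_*-t$. Then $n=1$ if and only if $v(x_*,T_*)\neq0$. The following hold for every sufficiently small open interval $I\ni x_*$.
\begin{enumerate}[(i)]
\item Suppose that \eqref{order} holds, and let $\sigma=\sgn c$. There are $c_1,c_2,c_3>0$ such that
\begin{gather}
v_x(x,t)=(1+o(1))\,\frac{\sigma c_1}{\tau^{n}}\,\Phi_k'\Big(\frac{x-q(\xi_*,t)}{c_2\,\tau^{n(8k+1)/(2k)}}\Big)\quad\text{as }(x,t)\to(x_*,T_*),\ t<T_*,\label{ss}\\
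v(x,T_*)-v(x_*,T_*)=(\sigma c_3+o(1))\sgn(x-x_*)|x-x_*|^{\alpha_k}\quad\text{as }x\to x_*,\label{cusp}\\
[v(\cdot,t)]_{C^\alpha(I)}\sim\tau^{-n\frac{(8k+1)\alpha-(6k+1)}{2k}}\quad\text{for }\alpha_k\le\alpha\le1.\label{rate}
\end{gather}
\item If $v_0\in H^\infty$, then either \eqref{order} holds for some $k\in\NN$, or $k=\infty$. In the second case $[v(\cdot,t)]_{C^{3/4}(I)}$ is bounded and $[v(\cdot,t)]_{C^\alpha(I)}\to\infty$ for every $\alpha\in(\frac34,1]$. For type $(\infty,1)$ one has $[v(\cdot,t)]_{C^\alpha(I)}=\tau^{-(4\alpha-3)+o(1)}$.
\item $\sup_{t<T_*}[v(\cdot,t)]_{C^{7/9}(I)}<\infty$ if and only if $m_0'(\xi_*)\ne0$.
\end{enumerate}
\end{theorem}

\begin{remark}
With the criterion of \cite[Theorem~1.1]{LLY} quoted above, this gives an explicit class of data. If $s>7/2$, $m_0$ has a zero, and all its zeros are simple, then the solution breaks in finite time. Since $Z$ is a compact set of zeros of $m_0$, there are finitely many breaking points, and each is a sharp $C^{7/9}$ cusp.
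\end{remark}

The shape of the wave at time $T_*$ can be found without any assumption on how $m_0$ vanishes. This answers \cite[Question~3]{LLY}, with the exponent understood pointwise.

\begin{theorem}[The terminal profile]\label{terminal}
Let $v_0\in H^2(\RR)$, $T_*<\infty$, $\xi_*\in Z$ and $x_*=q(\xi_*,T_*)$. Put $M(\xi)=\int_{\xi_*}^\xi m_0$. Then $\{\xi:q(\xi,T_*)=x_*\}$ is the largest interval $[\xi_-,\xi_+]\ni\xi_*$, possibly a point, on which $M=0$. There are constants $b_\pm\ne0$ such that, as $\xi\to\xi_\pm$ from outside this interval, the point $x=q(\xi,T_*)$ satisfies
\begin{equation}\label{param}
x-x_*=\frac{1+o(1)}{b_\pm^4}\int_{\xi_*}^\xi M^4,\qquad v(x,T_*)-v(x_*,T_*)=\frac{1+o(1)}{b_\pm^2}\int_{\xi_*}^\xi M^3 .
\end{equation}
In particular, with $\xi$ approaching $[\xi_-,\xi_+]$ from outside,
\[
\liminf_{x\to x_*}\frac{\log|v(x,T_*)-v(x_*,T_*)|}{\log|x-x_*|}=\liminf_{\xi}\frac{\log|\int_{\xi_*}^\xi M^3|}{\log|\int_{\xi_*}^\xi M^4|}.
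\]
\end{theorem}

The last theorem shows that no case of the classification is empty. It also explains why Theorem~\ref{class}(ii) gives a rate only for $n=1$.

\begin{theorem}[All types occur]\label{realize}\leavevmode
\begin{enumerate}[(i)]
\item For every $k\in\NN\cup\{\infty\}$ and $n\in\NN$ there is $v_0\in H^\infty$ with exactly one breaking label, of type $(k,n)$.
\item For every function $\omega:(0,\infty)\to(0,\infty)$ there are $v_0\in H^\infty$ with exactly one breaking label, of type $(\infty,2)$, and times $t_j\nearrow T_*$ such that $\|v_x(\cdot,t_j)\|_{L^\infty}>\omega(T_*-t_j)$.
\end{enumerate}
\end{theorem}

Thus the sharp exponents of first singularities of smooth solutions are exactly $\alpha_1,\alpha_2,\dots$ and $\frac34$. The examples with $n\ge2$ break at height zero. The appendix of \cite{KKKS} excludes this when $vv_x\to-\infty$ jointly in $(x,t)$, so that hypothesis cannot be removed.

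\subsection{Outline of the proof}
The classical transport law $m(q,t)q_\xi^{3/2}=m_0$ becomes
\begin{equation}\label{key}
ba_\xi-ab_\xi+Ua^6=m_0 ,
\end{equation}
and in this form it remains true at $T_*$. Near a breaking label $b$ does not vanish, and \eqref{key} is an ordinary differential equation in $\xi$ for the inverse slope $a/b$. (The inverse slope was used in \cite{KK} for nondegenerate breaking in the Camassa--Holm equation.) Integrating it, we find that $|a/b|$ behaves like a positive combination of $\tau^n$ and $(\xi-\xi_*)^{2k}$. The profile then follows from $q_\xi=a^4$ and $U_\xi=a^3b$.

For the other results we prescribe the state at the breaking time and solve \eqref{sys} backward. To approximate a breaking solution by generic ones, we stop it at a suitable time before $T_*$ and lower $a$ until it touches zero at one point. To realize a given $n$, we adjust the first $n$ Taylor coefficients in time of the height by placing large waves far away.

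\medskip
\emph{Plan of the paper.} Section~\ref{sec2} relates \eqref{sys} to \eqref{Nov}. Theorems~\ref{class} and~\ref{terminal} are proved in Section~\ref{sec3}, Theorem~\ref{generic} in Section~\ref{sec4}, and Theorem~\ref{realize} in Section~\ref{sec5}. The appendix proves two lemmas stated in Section~\ref{sec2}. The only result on \eqref{Nov} that these proofs take from the literature is local well-posedness.

\section{The characteristic system}\label{sec2}

Let $r\ge1$ be an integer, $\mathbf e=(0,1,0)$ and $\XX^r=\mathbf e+H^r(\RR)^3$. We write \eqref{sys} as $z_t=\FF(z)$. No sign condition is imposed on $a$. The next two lemmas are proved in the appendix.

\begin{lemma}\label{field}
The operators $K_\pm$ are the inverses of $a^4\pm\partial_\xi:H^{r+1}\to H^r$, and they are bounded uniformly on bounded subsets of $\XX^r$. The map $\FF:\XX^r\to (H^r)^3$ is real-analytic, and it is bounded and Lipschitz on bounded sets. If
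\begin{equation}\label{Nbound}
\|z\|_{L^\infty}\le N\quad\text{and}\quad\int_\eta^\xi a^4\ge\tfrac12(\xi-\eta)-N\quad\text{for all }\eta<\xi,
\end{equation}
then $\|\FF(z)\|_{H^r}\le C(r,N)\|z-\mathbf e\|_{H^r}$. On each bounded subset of $\XX^1$, \eqref{Nbound} holds with a fixed $N$.
\end{lemma}

Hence \eqref{sys} is locally uniquely solvable in $\XX^r$ in both time directions. Solutions are analytic in $t$, and their interval of existence does not depend on $r$. Gronwall's inequality gives the following stability property. Let $z$ be a solution on a compact interval $J$, let $t_0\in J$, and let $\wt z(t_0)$ be close enough to $z(t_0)$. Then the solution $\wt z$ exists on $J$ and
\begin{equation}\label{stab}
\|\wt z-z\|_{C^1(J;H^r)}\le C\|\wt z(t_0)-z(t_0)\|_{H^r}.
\end{equation}
Neither $C$ nor the required closeness depends on $t_0$. Also, for fixed $\xi$ the pair $(a,b)$ solves a linear system. So if $(a,b)(\xi,t)\ne(0,0)$ at one time, the same holds at all times.

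We call $z$ \emph{compatible} if $U_\xi=a^3b$.

\begin{lemma}\label{ident}
Compatibility is preserved by \eqref{sys}. For a compatible solution, the function
\[
\mu=ba_\xi-ab_\xi+Ua^6
\]
and the numbers $E=\int(U^2a^4+a^2b^2)\,d\xi$ and $F=\int(U^4a^4+2U^2a^2b^2-\frac13b^4)\,d\xi$ do not depend on $t$.
\end{lemma}

\begin{proposition}\label{corr}\leavevmode
\begin{enumerate}[(a)]
\item Let $z$ be a compatible solution in $\XX^r$ on $[0,T)$ with $a>0$. Set
\[
q(\xi,t)=\int_0^\xi a^4(\eta,0)\,d\eta+\int_0^tU^2(\xi,t')\,dt',\qquad v(q(\xi,t),t)=U(\xi,t).
\]
Then $v\in C([0,T);H^{r+1})\cap C^1([0,T);H^r)$ solves the Novikov equation, \eqref{Uab} holds, and $\mu=a^6m(q,t)$. The datum $v(\cdot,0)\in H^{r+1}$ depends continuously on $z(0)\in\XX^r$.
\item Let $v_0\in H^{r+1}$, and let $z$ be the solution with $z(0)=(v_0,1,v_0')$. Then $z$ exists on $[0,T_*)$ with $a>0$, and \eqref{key} holds. If $T_*<\infty$, then $z$ extends beyond $T_*$, the set $Z$ is compact and nonempty, and $b(\cdot,T_*)\ne0$ on $Z$.
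\item In (a), suppose that $z$ extends to $[0,T]$ and that $a(\cdot,T)$ has a zero. Then $v$ breaks at $T_*=T$. Its breaking labels are the images under $q(\cdot,0)$ of the zeros of $a(\cdot,T)$, and their types may be computed from $\mu$ (in place of $m_0$) and $a$ at those zeros.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) We have $q_{\xi t}=2Ua^3b=(a^4)_t$, so $q_\xi=a^4$. On compact time intervals $a\to1$ uniformly as $|\xi|\to\infty$, so $a$ is bounded above and below by positive constants. Thus $(\xi,t)\mapsto(q,t)$ is a $C^1$ diffeomorphism. After this change of variables the first equation in \eqref{sys} is \eqref{nonlocal}. For $1\le j\le r+1$,
\[
(\partial_x^jv)(q,t)=(a^{-4}\partial_\xi)^{j-1}(b/a).
\]
The case $j=2$ gives $\mu=a^6m(q,t)$. The right-hand side depends continuously in $L^2$ on $z\in\XX^r$. Suppose that $f_i\to f$ in $L^2$ and that $q_i\to q$ locally uniformly, with uniform bi-Lipschitz bounds. Then $f_i\circ q_i^{-1}\to f\circ q^{-1}$ in $L^2$, as one sees by approximating $f$ by functions in $C_c(\RR)$. This proves both continuity statements in $H^{r+1}$, and \eqref{nonlocal} then gives $v_t\in C([0,T);H^r)$.

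(b) Let $[0,T)$ be the largest interval on which $z$ exists with $a>0$. By (a) and uniqueness, $T\le T_*$. By Lemma~\ref{ident}, $E=\int(v^2+v_x^2)$ and $F=\int(v^4+2v^2v_x^2-\frac13v_x^4)$ are constant on $[0,T)$. This gives the well-known bounds
\begin{equation}\label{apriori}
\|v\|_{L^\infty}^2\le\tfrac12E,\qquad [v]_{C^{3/4}(\RR)}^4\le\|v_x\|_{L^4}^4\le3(E^2-F).
\end{equation}
Suppose that $T<\infty$. Since $|L|+|R|\le2\int(|v|+|v_x|)^3dx$, the functions $U$ and $Q$ are bounded. By \eqref{sys}, so are $a$ and $b$. Moreover $\int_\eta^\xi a^4=q(\xi,t)-q(\eta,t)\ge\xi-\eta-ET/2$. So \eqref{Nbound} holds on $[0,T)$, and by Lemma~\ref{field} the solution stays bounded in $\XX^r$ and extends beyond $T$. By maximality of $T$, the function $a(\cdot,T)$ has a zero. Its zero set is compact because $a\to1$ at infinity. At a zero $b\ne0$, because $a(\cdot,0)=1$. Hence $v_x(q,t)=b/a$ is unbounded as $t\nearrow T$, and $T=T_*$. Identity \eqref{key} is the conservation of $\mu$.

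(c) By (a), $T_*\ge T$. Let $\hat z$ and $\hat q$ be associated with $v(\cdot,0)$ as in (b), and put $\rho=q(\cdot,0)$. By uniqueness of characteristics, $q(\xi,t)=\hat q(\rho(\xi),t)$ for $t<T$. Therefore
\[
a(\xi,t)=a(\xi,0)\,\hat a(\rho(\xi),t),\qquad \mu(\xi)=a(\xi,0)^6\,m_0(\rho(\xi)).
\]
The first identity extends to $t=T$ by continuity, and the assertions follow.
\end{proof}

If $T_*<\infty$, the map $q(\cdot,T_*)$ is continuous, nondecreasing and onto. By \eqref{apriori} and $|q_t|\le E/2$, we have $|v(q(\xi,T_*),t)-U(\xi,T_*)|\le C(T_*-t)^{3/4}$. So $v(\cdot,t)$ converges uniformly to a function $v(\cdot,T_*)$ with $v(q(\xi,T_*),T_*)=U(\xi,T_*)$.

\section{Cusp asymptotics and proof of the classification}\label{sec3}

Unless stated otherwise, $z$ is the solution in Proposition~\ref{corr}(b) and $T_*<\infty$.

\subsection{Proof of Theorem~\ref{terminal}}
All functions are evaluated at $T_*$. Define $[\xi_-,\xi_+]=\{q=x_*\}$. Since $q_\xi=a^4$ and $a(\xi_*)=0$, we have $a=0$ on this interval. Hence $M=0$ there by \eqref{key}, and $b_\pm:=b(\xi_\pm)\neq0$. We treat the right side; the left side is the same. Integrating \eqref{key} from $\xi_+$ gives
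\[
M(\xi)=a(\xi)b(\xi)+\int_{\xi_+}^\xi a\,(Ua^5-2b_\eta)\,d\eta .
\]
Let $J=[\xi_+,\xi_++\delta]$ and $p\in\{3,4\}$. On $J$ we have $|b-b_+|\le C\delta^{1/2}$, and the last integral is bounded by $C\|a\|_{L^2(J)}\le C\delta^{1/2-1/p}\|a\|_{L^p(J)}$. Therefore
\[
\|M-b_+a\|_{L^p(J)}\le C\delta^{1/2}\|a\|_{L^p(J)} .
\]
Since $a\ge0$ and $a\not\equiv0$ on $J$, it follows that $\int_JM^p=(1+o(1))b_+^p\int_Ja^p\neq0$ as $\delta\to0$. So $M$ vanishes on no larger interval. Now \eqref{param} follows from $q_\xi=a^4$ and $U_\xi=a^3b$. \qed

\subsection{Preliminary lemmas}

\begin{lemma}\label{away}
For each $\delta>0$, $v_x$ is bounded on $\{x:\operatorname{dist}(x,S)\ge\delta\}\times[0,T_*)$.
\end{lemma}

\begin{proof}
Suppose that $|v_x(q(\xi_j,t_j),t_j)|\to\infty$. Since $b$ is bounded, $a(\xi_j,t_j)\to0$. So $(\xi_j,t_j)$ is bounded and accumulates only in $Z\times\{T_*\}$. Hence $\operatorname{dist}(q(\xi_j,t_j),S)\to0$.
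\end{proof}

\begin{lemma}\label{duhamel}
Let $z$ be any compatible solution in $\XX^2$. On a rectangle where $b\ne0$, put $\sigma=\sgn b$, $\theta=a/|b|$ and $h=\sigma Ub^4\theta^5$. Then
\begin{equation}\label{theta}
\theta(\xi,t)=e^{-\int_{\xi_*}^\xi h}\,\theta(\xi_*,t)+\int_{\xi_*}^\xi e^{-\int_\eta^\xi h}\,\frac{\sigma\mu(\eta)}{b^2(\eta,t)}\,d\eta
\end{equation}
whenever $(\xi,t)$ and $(\xi_*,t)$ lie in the rectangle.
\end{lemma}

\begin{proof}
By the definition of $\mu$,
\begin{equation}\label{thetaeq}
\theta_\xi=\sigma\,\frac{\mu-Ua^6}{b^2}=\frac{\sigma\mu}{b^2}-h\theta .
\end{equation}
Integrate this as a linear equation for $\theta$.
\end{proof}

Near a breaking label Lemma~\ref{duhamel} applies with $\mu=m_0$, and
\begin{equation}\label{dict}
q_\xi=b^4\theta^4,\qquad U_\xi=\sigma b^4\theta^3,\qquad v_x(q,t)=\sigma/\theta\quad(t<T_*).
\end{equation}

\begin{lemma}\label{degen}
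Let $\xi_+$ be as in Theorem~\ref{terminal} and let $N\ge2$. Suppose that $\theta(\cdot,T_*)$ is $C^N$ near $\xi_+$ and that its derivatives of order at most $N$ vanish at $\xi_+$. Let $\alpha=\frac{3N+1}{4N+1}$. Then $[v(\cdot,t)]_{C^\alpha(I)}\to\infty$ as $t\nearrow T_*$, for every open interval $I\ni x_*$.
\end{lemma}

\begin{proof}
Work at time $T_*$ on $J=[\xi_+,\xi_++\delta]$. Let $\Theta=\max_J\theta>0$ and $\ve=\max_J|\partial_\xi^N\theta|$, so that $\ve\to0$ as $\delta\to0$. By Taylor's formula $\Theta\le\ve\delta^N$. Hence $\ve>0$ and $l:=(\Theta/\ve)^{1/N}\le\delta$. The interpolation inequality on subintervals of length $l$ gives
\[
\max_J|\theta_\xi|\le C_N(\Theta/l+l^{N-1}\ve)=2C_N\Theta/l .
\]
So $\theta\ge\Theta/2$ on a subinterval of length $cl$, and $\int_J\theta^3\ge c\Theta^3l$. Also $\int_J\theta^4\le\Theta\int_J\theta^3$. By \eqref{dict},
\[
\frac{|U(\xi_++\delta)-U(\xi_+)|}{|q(\xi_++\delta)-q(\xi_+)|^\alpha}\ge c\,(\Theta^3l)^{1-\alpha}\Theta^{-\alpha}=c\,\ve^{-1/(4N+1)}\to\infty .
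\]
Thus $[v(\cdot,T_*)]_{C^\alpha(I)}=\infty$. The seminorm is lower semicontinuous under uniform convergence, which proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{class}}
Put $b_*=b(\xi_*,T_*)\ne0$, $\sigma=\sgn b_*$ and $\zeta=\xi-\xi_*$.

\emph{Step 1: the orders.} Since $a_t=\frac12Ub$, we have $n=1$ exactly when $U(\xi_*,T_*)=v(x_*,T_*)$ is nonzero. Suppose that $m_0=(c+o(1))\zeta^j$ with $c\ne0$ and an integer $j\ge0$. Then \eqref{theta} gives
\[
0\le\theta(\xi,T_*)=(1+o(1))\frac{\sigma c\,\zeta^{j+1}}{(j+1)b_*^2}
\]
for both signs of $\zeta$. So $j$ is odd and $\sigma=\sgn c$. This proves the first assertion of (ii). Since $j=0$ is excluded, it also recovers the fact \cite{LLY} that $m_0=0$ on $Z$.

\emph{Step 2: the profile.} Assume \eqref{order}. Choose $c_1>0$ so that $\lambda:=\tau^n/c_1$ satisfies $\theta(\xi_*,t)=(1+o(1))\lambda$, and let $\gamma=|c|/(2kb_*^2)$. Both terms in \eqref{theta} are nonnegative, so
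\begin{equation}\label{normal}
\theta(\xi,t)=(1+o(1))(\lambda+\gamma\zeta^{2k})\quad\text{as }(\xi,t)\to(\xi_*,T_*),\ t\le T_* .
\end{equation}
In particular $q(\cdot,T_*)$ is strictly increasing near $\xi_*$. Hence if $x=q(\xi,t)$ and $(x,t)\to(x_*,T_*)$, then $\xi\to\xi_*$. For $t<T_*$ write
\[
\zeta=(\lambda/\gamma)^{1/(2k)}p,\qquad \ell=b_*^4\lambda^4(\lambda/\gamma)^{1/(2k)}=c_2\tau^{n(8k+1)/(2k)},\qquad y=\frac{x-q(\xi_*,t)}{\ell}.
\]
By \eqref{dict}, \eqref{normal} and \eqref{Phi},
\[
y=(1+o(1))Y_k(p),\qquad v_x(x,t)=(1+o(1))\,\sigma\lambda^{-1}\Phi_k'(Y_k(p)).
\]
The function $\Phi_k'$ is positive, continuous and asymptotic to a power. So $\Phi_k'(\rho y)/\Phi_k'(y)\to1$ as $\rho\to1$, uniformly in $y\in\RR$. This proves \eqref{ss}. Formula \eqref{cusp} follows from \eqref{param} with $M=(1+o(1))c\,\zeta^{2k}/(2k)$.

\emph{Step 3: the rates.} By \eqref{ss}, for $t$ near $T_*$ the slope has constant sign on $I$, and $|v_x|\sim\lambda^{-1}(1+|y|)^{\alpha_k-1}$ uniformly on $I$. For $\alpha_k\le\alpha\le1$ and $y_1<y_2$,
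\[
\int_{y_1}^{y_2}(1+|y|)^{\alpha_k-1}dy\le\int_{y_1}^{y_2}|y|^{\alpha-1}dy\le C(y_2-y_1)^\alpha .
\]
Hence $[v(\cdot,t)]_{C^\alpha(I)}\le C\ell^{1-\alpha}/\lambda$. The points $y=0$ and $y=1$ give the matching lower bound. This is \eqref{rate}, and (i) is proved.

\emph{Step 4: degenerate zeros.} If $m_0'(\xi_*)\ne0$, then $k=1$, and \eqref{rate} gives the bound in (iii). Suppose that $m_0'(\xi_*)=0$. Then also $m_0'(\xi_+)=0$, because $m_0=0$ on $[\xi_*,\xi_+]$. Since $m_0$, $U$, $a$ and $b$ are $C^1$ in $\xi$, \eqref{thetaeq} shows that Lemma~\ref{degen} applies with $N=2$, that is, with $\alpha=\frac79$. This proves (iii). If $k=\infty$, the same reasoning applies for every $N$, so all seminorms with $\alpha>\frac34$ diverge. The $C^{3/4}$ bound is \eqref{apriori}.

Finally, let the type be $(\infty,1)$. On $[\xi_-,\xi_+]\times\{T_*\}$ the derivative $a_t=\frac12v(x_*,T_*)b$ is nonzero, hence negative. So $a\ge c\tau$ near this set, and $|v_x|\le C/\tau$ on $I$. By interpolation,
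\[
[v]_{C^\alpha(I)}\le[v]_{C^{3/4}(I)}^{4-4\alpha}\,\|v_x\|_{L^\infty(I)}^{4\alpha-3}\le C\tau^{-(4\alpha-3)}.
\]
For each $N$, \eqref{theta} gives $\theta\sim\tau$ on $0\le\zeta\le\tau^{1/N}$. By \eqref{dict}, the endpoints of this interval yield $[v]_{C^\alpha(I)}\ge c_N\tau^{3-4\alpha+(1-\alpha)/N}$. Since $N$ is arbitrary, (ii) follows. \qed

\section{Genericity and proof of Theorem~\ref{generic}}\label{sec4}

For $v_0\in\GG^s$, the estimates in Theorem~\ref{generic} follow from \eqref{rate} with $k=n=1$ and Lemma~\ref{away}. Indeed, two nearby points lie either both in $I$ or both away from $x_*$, and distant points are handled by the bound on $\|v\|_{L^\infty}$. The remaining assertions are proved in four steps.

\emph{Step 1: $\GG^s$ is open.} Let $v_0\in\GG^s$ and $Z=\{\xi_*\}$. Choose a compact interval $J$ centered at $\xi_*$ on which $m_0'\ne0$ and $a_t(\cdot,T_*)<0$. For small $\delta>0$, the solution $z$ exists on $[0,T_*+\delta]$ and
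\begin{gather*}
a_t<0\ \text{ on }J\times[T_*-\delta,T_*+\delta],\qquad a(\xi_*,T_*+\delta)<0,\\
\inf a>0\ \text{ on }\big(\RR\times[0,T_*-\delta]\big)\cup\big((\RR\setminus J)\times[0,T_*+\delta]\big).
\end{gather*}
By \eqref{stab}, these inequalities persist for all $\wt v_0$ close to $v_0$ in $H^3$. Such a datum therefore breaks within time $\delta$ of $T_*$, and all its breaking labels lie in $J$ and have $n=1$. If $\wt v_0$ is close to $v_0$ in $H^s$ with $s>7/2$, then $\wt m_0'\ne0$ on $J$. Breaking labels are zeros of $\wt m_0$. So there is only one, and it has $k=1$.

In Steps 2 and 3 we prove that $\GG^{r+1}$ is dense in $H^{r+1}$ for each integer $r\ge3$. Taking $r+1\ge s$ then gives the density of $\GG^s$ in $H^s$.

\emph{Step 2: every $v_0\in H^{r+1}$ with $T_*<\infty$ is a limit of elements of $\GG^{r+1}$.} The function $g(t)=\inf_\xi a(\xi,t)$ is continuous and positive on $[0,T_*)$, with $g(0)=1$ and $g(T_*)=0$. Fix $\Lambda$ such that $a\ge\frac12$ for $|\xi|\ge\Lambda$ and $0\le t\le T_*$. Let $\kappa>0$ be a constant chosen below, and let $0<\ve_0<\frac12$. Let $t_0\in(0,T_*)$ be the first time at which $e^{\kappa t}g(t)=\ve_0$, and put $\ve=g(t_0)\le\ve_0$. Then
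\begin{equation}\label{glower}
g(t)\ge\ve e^{\kappa(t_0-t)}\ge\ve\big(1+\kappa(t_0-t)\big),\qquad0\le t\le t_0 .
\end{equation}
Choose $\xi_0\in(-\Lambda,\Lambda)$ with $a(\xi_0,t_0)=\ve$.

Fix $\phi\in C_c^\infty(-1,1)$ with $0\le\phi\le1$, $\{\phi=1\}=\{0\}$ and $\phi''(0)<0$. Fix also a nonzero $\chi\in C_c^\infty(\Lambda+1,\Lambda+2)$ with $\chi\ge0$. At time $t_0$ set $\wt a=a-\ve\phi(\cdot-\xi_0)$, and restore compatibility by
\begin{equation}\label{restore}
\wt b=b-\frac{\int(\wt a^3-a^3)b}{\int a^3\chi}\,\chi,\qquad \wt U(\xi)=U(\xi)+\int_{-\infty}^\xi(\wt a^3\wt b-a^3b).
\end{equation}
The last integrand has integral zero, so $\wt U-U$ is supported in $[-\Lambda-1,\Lambda+2]$. Thus $\|\wt z(t_0)-z(t_0)\|_{H^r}\le C\ve$. By \eqref{stab}, for small $\ve_0$ the solution $\wt z$ exists on $[0,t_0]$ and
\[
\|\wt z(0)-z(0)\|_{H^r}\le C_1\ve,\qquad|\wt a_t-a_t|\le C_1\ve .
\]
The constant $C_1$ is independent of $\kappa$ and $\ve_0$, so we may take $\kappa=C_1+1$. Then \eqref{glower} gives
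\[
\wt a(\xi,t)\ge g(t)-\ve\phi(\xi-\xi_0)-C_1\ve(t_0-t)\ge\ve\big(1-\phi(\xi-\xi_0)+t_0-t\big)
\]
on $\RR\times[0,t_0]$, with equality at $(\xi_0,t_0)$. So $\wt a$ vanishes only at this point, and there $\wt a_t\le-\ve$, $\wt a_\xi=0$ and $\wt a_{\xi\xi}\ge-\ve\phi''(0)>0$. Since $\wt a_t=\frac12\wt U\wt b$, we also have $\wt b\ne0$ there. Hence $\wt\mu(\xi_0)=0$ and $\wt\mu'(\xi_0)=\wt b\,\wt a_{\xi\xi}\ne0$. By Proposition~\ref{corr}(c), the corresponding datum $\wt v_0$ belongs to $\GG^{r+1}$. By Proposition~\ref{corr}(a), $\wt v_0\to v_0$ in $H^{r+1}$ as $\ve_0\to0$.

\emph{Step 3: breaking data are dense.} This follows from \cite[Theorem~1.1]{LLY}, but a direct proof is short. Let $v_0\in H^{r+1}$ have $T_*=\infty$. Theorem~\ref{realize}(i), whose proof does not use this section, shows that $\GG^{r+1}$ is nonempty. By the symmetry
\begin{equation}\label{scaling}
v(x,t)\mapsto c\,v(x,c^2t),\qquad c\in\RR\setminus\{0\},
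\end{equation}
it contains data $w_0$ of arbitrarily small norm. Let $z_1$ and $z_2$ be the solutions of \eqref{sys} associated with $v_0$ and $w_0$. Fix $\xi_*$ and $T>0$ with $a_2(\xi_*,T)<0$. Write $f^d=f(\cdot-d)$ and put $\bar z=z_1+z_2^d-\mathbf e$.

For $f,g\in H^r$ we have $\|fg^d\|_{H^r}\to0$ as $d\to\infty$. Hence $P(\bar z)-P(z_1)-P(z_2)^d\to0$ in $H^r$ for every polynomial $P$ with $P(\mathbf e)=0$. Taking $P=a(Ua-b)^3$, we find
\[
(\bar a^4+\partial_\xi)(L_1+L_2^d)=P(z_1)+P(z_2)^d+(\bar a^4-a_1^4)L_1+\big(\bar a^4-(a_2^d)^4\big)L_2^d=P(\bar z)+o(1)
\]
in $H^r$. By Lemma~\ref{field}, $L(\bar z)=L_1+L_2^d+o(1)$, and likewise for $R$. Thus $\bar z_t-\FF(\bar z)\to0$ in $H^r$ for each $t\in[0,T]$, and also in $L^1(0,T;H^r)$ by dominated convergence. By Gronwall's inequality, for large $d$ the solution $z$ with $z(0)=\bar z(0)$ exists on $[0,T]$, and $z-\bar z\to0$ uniformly. This solution is the one associated with $v_0+w_0^d$. Since $a(\xi_*+d,T)\to a_2(\xi_*,T)<0$, that datum breaks before time $T$.

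\emph{Step 4: the range $s\le7/2$.} The set $\GG^4\cap H^\infty$ is dense in $H^4$, hence in $H^s$. Let $v_0$ belong to it, with $\xi_*$ and $J$ as in Step~1. Let $\chi_0\in C_c^\infty(\RR)$ be even, nonincreasing on $[0,\infty)$ and equal to $1$ near $0$. Put $\chi_\delta=\chi_0((\cdot-\xi_*)/\delta)$. Since $m_0(\xi_*)=0$,
\[
\|\chi_\delta m_0\|_{H^1}\le C\delta^{1/2},\qquad\|\chi_\delta m_0\|_{H^2}\le C\delta^{-1/2}.
\]
So $\chi_\delta m_0$ is bounded in $H^{3/2}$ and tends weakly to zero. By Mazur's lemma there are finite convex combinations $\chi$ of the $\chi_\delta$ for which $\|\chi m_0\|_{H^{3/2}}$ is arbitrarily small. The datum with momentum $\wt m_0=(1-\chi)m_0$ lies in $H^\infty$ and is close to $v_0$ in $H^{7/2}$. By Step~1 it breaks, and its breaking labels are zeros of $\wt m_0$ in $J$ with $n=1$. These zeros lie in $\{\chi=1\}$, an interval of positive length on which $\wt m_0=0$. So their type is $(\infty,1)$, and Theorem~\ref{class}(ii) shows that the $C^{7/9}$ bound fails. \qed

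\section{Construction of singularities of every type}\label{sec5}

In this section the breaking time is $t=0$, and we solve \eqref{sys} backward. Fix $k\in\NN\cup\{\infty\}$. Choose $a_0\in1+C_c^\infty(\RR)$, positive on $\RR\setminus\{0\}$, such that near the origin
\[
a_0(\xi)=\xi^{2k}\quad\text{if }k<\infty,\qquad a_0(\xi)=e^{-1/\xi^2}\quad\text{if }k=\infty .
\]

\subsection{Prescribing the height along one characteristic}
Let $V$ be the linear space of pairs $w=(U,b)\in H^\infty\times H^\infty$ with $U_\xi=a_0^3b$. For $w\in V$, solve \eqref{sys} with $z(0)=(U,a_0,b)$ and set $P_j(w)=\partial_t^jU(0,0)$. The following lemma allows us to change $P_j$ at will while barely changing $P_0,\dots,P_{j-1}$.

\begin{lemma}\label{far}
Each $P_j$ is a homogeneous polynomial of degree $2j+1$ on $V$. For each $j\ge0$ there are $w^{(d)}\in V$, whose second component vanishes at $\xi=0$, such that as $d\to\infty$
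\[
P_i(w+\lambda w^{(d)})\to P_i(w)\quad(i<j),\qquad P_j(w+\lambda w^{(d)})\to P_j(w)+\lambda^{2j+1}.
\]
The convergence is uniform when $|\lambda|$ and $\|w\|_{L^\infty}$ are bounded.
\end{lemma}

\begin{proof}
\emph{Step 1: the structure of $P_j$.} Differentiating $(a^4\pm\partial_\xi)K_\pm g=g$ gives
\[
\partial_t(K_\pm g)=K_\pm g_t-K_\pm(2a^3Ub\,K_\pm g).
\]
By induction, $\partial_t^jU$ is a finite linear combination of terms built by products and by the operators $K_\pm$ from factors $a$ and exactly $2j+1$ factors $U$ or $b$. This proves the first assertion. For $a=a_0$ the kernels of $K_\pm$ are bounded by $Ce^{-|\xi-\eta|}$. So $K_\pm$ is bounded for each norm $\|e^{-\vartheta\xi}g\|_{L^\infty}$ with $0\le\vartheta<1$. Suppose that $\|w\|_{L^\infty}\le C$ and
\begin{equation}\label{weight}
|w'(\xi)|\le C\min\{1,e^{\xi-d}\}\le Ce^{\vartheta(\xi-d)}
\end{equation}
for some $w'\in V$. Estimate one factor $w'$ in the weighted norm and all other factors in $L^\infty$. It follows that, for $p\ge1$, the coefficient of $h^p$ in $P_i(w+hw')$ is $O(e^{-\vartheta d})$.

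\emph{Step 2: a distant wave.} Let $\psi$ be a solution of the Novikov equation whose initial momentum is nonzero, nonnegative and in $C_c^\infty(0,\infty)$. By \eqref{key} and $q_t\ge0$, its momentum keeps these properties. From $\psi=\frac12e^{-|\cdot|}*m$ we get $|\psi_x|\le\psi$, so $\psi$ is global by \eqref{apriori} and Proposition~\ref{corr}(b). We also get
\[
\psi(x,t)=f(t)e^x\quad\text{for }x\le0,
\]
with $f$ smooth and positive. For $x\le0$ the first integral in \eqref{nonlocal} vanishes and the second is nonnegative, so $f'<0$. A positive, strictly decreasing function on $[0,\infty)$ is not a polynomial. Hence $f^{(j)}\not\equiv0$. After a time shift and a scaling \eqref{scaling}, which multiplies $f^{(j)}(0)$ by $c^{2j+1}$, we may assume that $f^{(j)}(0)=1$.

Let $(\hat U,\hat a,\hat b)$ be associated with $\psi$ as in Proposition~\ref{corr}(b), and put $\rho(\xi)=\int_0^\xi a_0^4-d$. The triple
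\[
\big(\hat U\circ\rho,\ a_0\,(\hat a\circ\rho),\ a_0\,(\hat b\circ\rho)\big)
\]
is a compatible solution of \eqref{sys} in every $\XX^r$. Indeed, $\rho$ is smooth and is a translation near each end of the line, and the nonlocal terms of the triple are $\hat L\circ\rho$ and $\hat R\circ\rho$ because $a(Ua\mp b)^3$ is homogeneous of degree four in $(a,b)$. At $t=0$ its middle component is $a_0$. The other two components form an element $w'\in V$ that satisfies \eqref{weight} and has second component zero at $\xi=0$. Moreover,
\[
P_j(w')=(\partial_t+f^2e^{2x}\partial_x)^j(fe^x)\big|_{(x,t)=(-d,0)}=e^{-d}+O(e^{-3d}).
\]

\emph{Step 3: conclusion.} Put $w^{(d)}=e^{d/(2j+1)}w'$ and choose $\vartheta\in(\frac{2j}{2j+1},1)$. By Step~1, all terms of degree $1,\dots,2j$ in $\lambda$ of $P_i(w+\lambda w^{(d)})$ tend to zero. If $i<j$ there are no terms of higher degree. If $i=j$ the only one is $\lambda^{2j+1}e^dP_j(w')$, which tends to $\lambda^{2j+1}$.
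\end{proof}

\begin{lemma}\label{jets}
For any $\beta_0,\dots,\beta_{n-1}\in\RR$ there is $w=(U,b)\in V$ with $b(0)=-1$ and $P_j(w)=\beta_j$ for $0\le j<n$.
\end{lemma}

\begin{proof}
A function $b\in C_c^\infty(\RR)$ with $b(0)=-1$ and $\int a_0^3b=0$ determines an element $W_{-1}\in V$. For $j=0,\dots,n-1$ we define inductively $W_j=W_{j-1}+\lambda_jw_j$, where $\lambda_j$ ranges over $[-\Lambda_j,\Lambda_j]$. First choose $\Lambda_j$ with
\[
\Lambda_j^{2j+1}>1+\max_{\lambda_0,\dots,\lambda_{j-1}}|P_j(W_{j-1})-\beta_j| .
\]
Then take $w_j=w^{(d)}$ from Lemma~\ref{far}, with $d$ so large that the errors in all its limits are less than $1/n$ for $w=W_{j-1}$ and all admissible $\lambda_0,\dots,\lambda_j$. Adding the errors gives
\[
|P_j(W_{n-1})-P_j(W_{j-1})-\lambda_j^{2j+1}|\le1 .
\]
So $\pm(P_j(W_{n-1})-\beta_j)>0$ on the face $\lambda_j=\pm\Lambda_j$ of the box of parameters. By the Poincar\'e--Miranda theorem, these $n$ continuous functions have a common zero.
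\end{proof}

\subsection{Proof of Theorem~\ref{realize}}
(i) By Lemma~\ref{jets} there is a compatible solution near $t=0$, belonging to every $\XX^r$, with
\[
a(\cdot,0)=a_0,\qquad b(0,0)=-1,\qquad U(0,t)=(-t)^{n-1}+O(|t|^n).
\]
From $a_t=\frac12Ub$ we get $a(0,t)=(1+o(1))(-t)^n/(2n)$, which is positive for small $t<0$. Since $a_0/a_0'\to0$ as $\xi\to0$,
\[
\mu=ba_0'-a_0b_\xi+Ua_0^6=-(1+o(1))\,a_0' .
\]
Apply \eqref{theta} with $\xi_*=0$ and $\sigma=-1$ on a small rectangle $[-\delta_0,\delta_0]\times[-\delta,0]$. The first term is positive for $t<0$. The second is positive for $\xi\ne0$, since $-\mu$ has the sign of $\xi$. So $a>0$ on this rectangle except at $(0,0)$. After reducing $\delta$, continuity gives $a>0$ for $|\xi|\ge\delta_0$ and $-\delta\le t\le0$ as well. Proposition~\ref{corr}(c), with initial time $-\delta$, now gives an $H^\infty$ datum with one breaking label, of type $(k,n)$.

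(ii) Let $z_0$ be the solution on $[-\delta,0]$ just constructed for $(k,n)=(\infty,2)$. Call a compatible solution on $[-\delta,0]$, belonging to every $\XX^r$, \emph{admissible} if
\begin{enumerate}[(A)]
\item it agrees with $z_0$ at $t=0$ for $\xi$ near $0$, and $U_t(0,0)<-\frac12$;
\item $a>0$ on $\RR\times[-\delta,0]$ except at $(0,0)$.
\end{enumerate}
Thus $z_0$ is admissible. We claim that, given an admissible $z$, $r\in\NN$ and $\gamma\in(0,\delta)$, there are an admissible $\wt z$ and a point $(\xi',t')$ such that
\begin{equation}\label{claim}
\sup_t\|\wt z-z\|_{H^r}<\gamma,\qquad-\gamma<t'<0,\qquad|\wt b/\wt a|(\xi',t')>\omega(-t').
\end{equation}

Let $\phi$ be as in Section~\ref{sec4}. For small $\ve>0$ and $\lambda\in[0,1]$, multiply $a(\cdot,0)$ by $1-\lambda\phi(\xi/\ve-2)$. Restore compatibility by \eqref{restore}, now with $\chi$ supported in $(1,2)$. Nothing changes for $\xi\le\ve$. Because $a(\xi,0)=e^{-1/\xi^2}$ near $0$, the perturbation tends to zero in every Sobolev norm as $\ve\to0$, uniformly in $\lambda$. Fix $\ve$ so small that the resulting solutions $z^\lambda$ exist on $[-\delta,0]$, satisfy (A) and the first inequality in \eqref{claim}, and have $a^\lambda>0$ for $t\le-\gamma$. We also require that $b(\cdot,0)<0$ on $[0,3\ve]$.

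The argument of (i) gives a rectangle around $(0,0)$, independent of $\lambda$, on which $a^\lambda>0$ except at $(0,0)$. So the set of $\lambda$ for which (B) holds is relatively open in $[0,1]$, and it contains $0$. For $\lambda=1$, at the point $(2\ve,0)$ we have $a=0$, $b<0$ and $U=\int_0^{2\ve}a^3b<0$. Hence $a_t>0$ there, and $a$ takes negative values at earlier times.

Let $\lambda_*>0$ be the least $\lambda$ for which (B) fails. By continuity $a^{\lambda_*}\ge0$, so $\lambda_*<1$ and $a^{\lambda_*}(\xi,0)>0$ for $\xi\neq0$. Therefore $a^{\lambda_*}$ vanishes at some $(\xi',t')$ with $-\gamma<t'<0$. At this point $b^{\lambda_*}\ne0$, because $(a,b)$ vanishes nowhere at $t=0$. Taking $\lambda$ slightly below $\lambda_*$ proves the claim.

Apply the claim repeatedly, with $r=j$ and $\gamma=\gamma_j\le2^{-j}$, to obtain admissible solutions $z_j$ and points $(\xi_j,t_j)$. The $z_j$ converge in $C([-\delta,0];\XX^r)$, for every $r$, to a compatible solution $z$. Each $a_j$ has a positive lower bound on $\{|\xi|+|t|\ge1/j\}$. We choose the later $\gamma_i$ so small that $z$ keeps half of this bound and keeps the inequality $|b/a|(\xi_j,t_j)>\omega(-t_j)$. Then $z$ satisfies (B). Also $a(\cdot,0)$, and hence $\mu$, vanishes to infinite order at $0$, while $b(0,0)=-1$, $U(0,0)=0$ and $U_t(0,0)\le-\frac12$. By Proposition~\ref{corr}(c), the corresponding solution has one breaking label, of type $(\infty,2)$. Since $v_x(q,t)=b/a$, an increasing subsequence of $(t_j)$ has the required property. \qed

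\section{Appendix}

\subsection{Proof of Lemma~\ref{field}}
We allow $z$ to be complex-valued, with the real part of the integral in \eqref{Nbound}. For $\eta<\xi$,
\[
\Big|\int_\eta^\xi(a^4-1)\Big|\le\tfrac12(\xi-\eta)+\tfrac12\|a^4-1\|_{L^2}^2 .
\]
So \eqref{Nbound} holds uniformly on bounded subsets of $\XX^1$. Under \eqref{Nbound} the kernels of $K_\pm$ are bounded by $e^Ne^{-|\xi-\eta|/2}$, so $K_\pm$ is bounded on $L^2$ and on $L^\infty$. We use $\pm\partial_\xi K_\pm g=g-a^4K_\pm g$ and the product estimate
\[
\|fg\|_{H^j}\le C\big(\|f\|_{L^\infty}\|g\|_{H^j}+\|g\|_{L^\infty}\|f\|_{H^j}\big).
\]
Induction on the number of derivatives gives
\[
\|K_\pm g\|_{H^{r+1}}\le C(r,N)\big(\|g\|_{H^r}+\|g\|_{L^\infty}\|a-1\|_{H^r}\big).
\]
With the product estimate, this gives the stated bound on $\FF$. Nonzero solutions of $(a^4\pm\partial_\xi)f=0$ are unbounded, so $K_\pm$ is a two-sided inverse. The operator $a^4\pm\partial_\xi$ depends polynomially on $a$, and inversion is holomorphic. Hence $\FF$ is holomorphic on the complexification of $\XX^r$ and bounded on bounded sets. By Cauchy's estimate it is Lipschitz on bounded sets. \qed

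\subsection{Proof of Lemma~\ref{ident}}
Put $g_\pm=a(Ua\mp b)^3$. Then $L_\xi=g_+-a^4L$ and $R_\xi=a^4R-g_-$, so
\[
(L-R)_\xi=4a^4Q+6Ua^2b^2,\qquad(L+R)_\xi=-6U^2a^3b-2ab^3-a^4(L-R),\qquad(LR)_\xi=g_+R-g_-L .
\]
The first identity and \eqref{sys} give $U_{\xi t}=a^4Q+\frac32Ua^2b^2=(a^3b)_t$, so compatibility is preserved. For a compatible solution the second identity gives $Q_\xi=3U^2a^3b+\frac12ab^3+a^4U_t$. Therefore
\[
\mu_t=\tfrac12b^2U_\xi-a^2Q_\xi+a^6U_t+3U^2a^5b=0 .
\]
Substituting \eqref{sys} and the last two identities, we also find
\begin{align*}
(U^2a^4+a^2b^2)_t&=-\tfrac12\big(U(L+R)\big)_\xi,\\
\big(U^4a^4+2U^2a^2b^2-\tfrac13b^4\big)_t&=-\tfrac13\big(LR+2U^3(L+R)\big)_\xi .
\end{align*}
For $z\in C^1(J;\XX^1)$ the identity for $\mu_t$ holds in $L^2$, and the two fluxes belong to $W^{1,1}(\RR)$. Integration in $\xi$ shows that $E$ and $F$ are constant. \qed

\end{document}
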